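\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{{\cal D}}
\newcommand{\cR}{{\cal R}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{\bf Quartic Deformations of the Harry Dym and Hunter-Zheng Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We enlarge the two-parameter deformation of the Harry Dym and Hunter-Zheng equations to a family labelled by an arbitrary quartic polynomial, and show that every member is bi-Hamiltonian. We classify the translation invariant, first order, weakly nonlocal Hamiltonian operators compatible with $\partial^{-1}$, and find that the family exhausts those of Harry Dym type. Each member has partners of Hunter-Zheng type, with a local Lagrangian when the polynomial is even. One spectral problem gives Lax pairs for all these flows and infinitely many local charges. For the two-parameter family, we obtain a non-standard Lax representation for all values of the parameters and a closed formula for the charges of positive order.

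\section{Introduction:}

Integrable equations are rigid. A generic perturbation destroys their conserved charges, and the parameters that survive can often be removed by a change of variables. Families with essential parameters are valuable because one construction then covers many models. In this paper, we build such a family around the Harry Dym (HD) and Hunter-Zheng (HZ) equations, and prove that it cannot be enlarged within a natural class.

The HD equation $u_t=(u_{xx}^{-1/2})_x$ \cite{kruskal} and the HZ equation $(u_t+uu_x)_x=\half u_x^2$ \cite{hz} are negative and positive flows of one hierarchy \cite{bc}. Brunelli, Das and Popowicz \cite{bdp} showed that this remains true for the deformed equations (dHD and dHZ)
\begin{equation}
u_t=\sqrt2\left(\frac{1-\lambda u_{xx}}{\sqrt{2u_{xx}-\alpha-\lambda u_{xx}^2}}\right)_{\!x},\qquad
u_{xt}=\alpha u-uu_{xx}-\half u_x^2+\frac\lambda2u_x^2u_{xx}\;,\label{old}
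\end{equation}
the second of which describes short capillary-gravity waves \cite{mn}. They left open a simple non-standard Lax description for arbitrary $\lambda$, and a direct construction of the charges of positive order.

Write $v=u_x$ and $w=u_{xx}$. Let $P(v)=\sum_{j=0}^4p_jv^j$ be any polynomial of degree at most four, and let $\beta(v),\gamma(v)$ be functions such that
\begin{equation}
F^2=P+2\beta w+\gamma w^2\;,\qquad \kappa\equiv\beta^2-P\gamma={\rm const}\neq0\;.\label{F}
\end{equation}
We call
\begin{equation}
u_t=-k\;,\qquad k\equiv F_v-(F_w)_x\;,\label{qhd}
\end{equation}
the quartic Harry Dym (qHD) equation. Our main result is that
\begin{equation}
\cD_1=\partial^{-1}\;,\qquad
\cD_0=\kappa\,\frac1F\partial\frac1F-k\,\partial^{-1}k+p_3\,(v\,\partial^{-1}+\partial^{-1}v)+4p_4\,v\,\partial^{-1}v\label{pair}
\end{equation}
are compatible Hamiltonian operators, which generate an infinite local hierarchy starting with (\ref{qhd}). There is also a converse. Consider any operator
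\begin{equation}
{\cal H}=\frac1F\partial\frac1F+\sum_{i,j}c_{ij}\,S_i\,\partial^{-1}S_j\;,\qquad c_{ij}=c_{ji}={\rm const}\;,\label{general}
\end{equation}
with any finite number of nonlocal terms, where $F,S_i$ are arbitrary analytic functions of $v$ and of finitely many of its derivatives. We determine when it is Hamiltonian and compatible with $\cD_1$. Unless $F=a(v)+b(v)w$, it must be a linear combination of the two operators (\ref{pair}).

The hierarchy also contains flows of HZ type, which we call qHZ. For even $P$, $\beta=1$ and $\gamma=0$ they are
\begin{equation}
u_{xt}+c(u)u_{xx}+\half c'(u)u_x^2=K'(u)\;,\qquad
K''=-p_0c'-p_2K'\;,\quad c''=p_2c'+4p_4K'\;.\label{simple}
\end{equation}
For example, $P=-b^{-1}[1+av^2+\frac14(a^2+b^2)v^4]$ with $b\ne0$ gives a deformation of the sine-Gordon equation,
\[
u_{xt}+(a\cos u+b\sin u)\,u_{xx}+\half(b\cos u-a\sin u)\,u_x^2=\sin u\;.
\]

Several special cases are known. The equations (\ref{old}) correspond to
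\begin{equation}
P=-\alpha\;,\qquad\beta=1\;,\qquad\gamma=-\lambda\;,\qquad\kappa=1-\alpha\lambda\;,\label{flat}
\end{equation}
after a rescaling of time in dHD (which is trivial for $\kappa=0$). The evolution equation (\ref{qhd}) is not itself new. Up to a canonical transformation, it occurs in the classification of Meshkov and Sokolov \cite{ms}, who relate it by a reciprocal transformation to the elliptic Calogero-Degasperis equation \cite{cd}. That equation is a symmetry of a hyperbolic equation \cite{bz}. Ref.\ \cite{ms} gives no second Hamiltonian structure, Lax pair or HZ partner. Wang \cite{wang} classified the operators of one prescribed form that are compatible with $\partial^{-1}$, and these include $\cD_0$ for constant $P$ and $\gamma=0$. The closest work is that of Hone, Novikov and Wang \cite{hnw}. For $\gamma=0$ and $P$ the square of an even quadratic, they found $\cD_0$, equation (\ref{simple}) with quadratic $c$, and a Lax pair. The recent compatibility conditions of \cite{lov} concern homogeneous operators, a class which contains the pair of \cite{bdp} but not (\ref{pair}) in general. We have not found in the literature the pair (\ref{pair}) for a general quartic, its HZ flows, or the classification of (\ref{general}) without restrictions on the nonlocal terms.

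In section 2 we give the first Hamiltonian structure, construct the qHZ flows, and show that the new parameters are essential. Section 3 proves that (\ref{pair}) is a compatible pair and establishes the converse. Section 4 contains the Lax pairs, the charges, and the answers to the two questions of \cite{bdp}. We conclude in section 5.

\section{qHD and qHZ as Hamiltonian Systems:}

We work locally where $F\ne0$ and allow complex values. When $\cD_0$ is real, real flows and charges are obtained by taking real and imaginary parts. A subscript $y$ denotes the action of $D=F^{-1}\partial$, and $dy=F\,dx$. Define
\[
s=v_y=\frac wF\;,\qquad\chi=F-wF_w=\frac{P+\beta w}F\;,\qquad\Lambda=\kappa D^2+\half P''-k^2\;.
\]
Then $F^3F_{ww}=-\kappa$, and
\begin{equation}
\chi^2-\kappa s^2=P\;,\qquad\chi_y=ks\;,\qquad\kappa s_y=k\chi-\half P'\;,\qquad\Lambda s=\chi k_y\;.\label{id}
\end{equation}
The first two relations follow from the definitions, and the last two by differentiation.

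We will vary these quantities as in the theory of curve motions \cite{gp}. For a variation $\delta v=F\nu$, put $\tau=FF_w\nu$. Then
\begin{equation}
\delta F=k\,\delta v+(F_w\delta v)_x=F(\tau_y+k\nu)\;,\label{dF}
\end{equation}
so that $\hat\delta=\delta-\tau D$ satisfies $[\hat\delta,D]=-k\nu D$. Applying $\hat\delta$ in turn to $v$, to $s=v_y$, and to the first two relations in (\ref{id}), we find
\begin{equation}
\hat\delta v=\chi\nu\;,\qquad\hat\delta s=\chi\nu_y\;,\qquad\hat\delta\chi=\kappa s\nu_y+\half P'\nu\;,\qquad\hat\delta k=\Lambda\nu\;.\label{var}
\end{equation}
So far, $P$ could be any function. By (\ref{dF}), the qHD equation is Hamiltonian,
\[
u_t=\cD_1\frac{\delta H_{-1}}{\delta u}\;,\qquad H_{-1}=\int dx\,F\;.
\]

To construct its partners, choose $\epsilon=\pm\sqrt\kappa$ with $\beta+\epsilon\ne0$. Put $\rho=\gamma/(\beta+\epsilon)$ and $\chi_\pm=\chi\pm\epsilon s$. Then $F^2=F_+F_-$, where
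\begin{gather}
F_+=P+(\beta+\epsilon)w=F\chi_+\;,\qquad F_-=1+\rho w=F/\chi_+\;,\nonumber\\
\chi_+\chi_-=P\;,\qquad\epsilon(\chi_\pm)_y=\pm(k\chi_\pm-\half P')\;.\label{chi}
\end{gather}
The qHZ equation is the system
\begin{equation}
u_{xt}=F_-f(q,v)-c\,u_{xx}\;,\qquad q_x=F_-\,\omega(v)\;,\qquad c_x=-F_-f_v\;,\label{qhz}
\end{equation}
where $f$ and $\omega$ are given by one of the two solutions below of
\begin{equation}
\epsilon\,\omega f_q=Pf_v-\half P'f\;.\label{cond}
\end{equation}

(i) For any factorization $P=P_+P_-\ne0$ into polynomials of degree at most two, take $2\epsilon\omega=P_+'P_--P_+P_-'$ and let $f$ be a linear combination of $P_+e^q$ and $P_-e^{-q}$. A generic quartic has three such factorizations.

(ii) For even $P$, take $\omega=v$, $q=u+\int_0^vv\rho\,dv$, $c=c(q)$ and $f=K'(q)-\half c'(q)v^2$. Then (\ref{cond}) is equivalent to
\begin{equation}
\epsilon K''=-p_0c'-p_2K'\;,\qquad\epsilon c''=p_2c'+4p_4K'\;.\label{ode}
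\end{equation}

In case (ii), the system is a single equation for $u$. With $G(u,v)=K(q)-\half c(q)v^2$, it reads $u_xu_{xt}=G_x$. Define $h(u,v)$ by $h_{vv}=c-\rho f$, $h(u,0)=K(u)$ and $h_v(u,0)=0$, so that $h-vh_v=G$. The equation then follows from the Lagrangian ${\cal L}=\half u_xu_t+h$, and
\[
u_t=\cD_1\frac{\delta H_2}{\delta u}\;,\qquad H_2=\int dx\,h\;.
\]
For $\beta=\epsilon=1$ and $\gamma=0$ this is (\ref{simple}). For (\ref{flat}), the solution $c=\epsilon q$, $K=\half\alpha q^2$ gives $h=\half\alpha u^2+\half uv^2-\frac\lambda{24}v^4$, which is the dHZ equation.

In both cases, put $g=f/\chi_+$. From (\ref{chi})--(\ref{cond}) we get $\epsilon g_y=-kg-c_y\chi$. It follows that
\[
\eta\equiv u_{xt}/F=g-cs\;,\qquad\sigma\equiv-c\chi-\epsilon g
\]
satisfy
\begin{equation}
\sigma_y=k\eta\;,\qquad\kappa\eta_y-k\sigma=\epsilon f_v+\half cP'\;.\label{key}
\end{equation}
By (\ref{dF}), the first relation shows that $F$ is a conserved density of qHZ as well.

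Let us now see which parameters are essential. The coefficient of $u_{xxx}$ in (\ref{qhd}) is $-\kappa/F^3$. A contact transformation between two qHD equations, combined with a rescaling of $t$, therefore preserves $F\,dx$ up to a constant. Hence it preserves the metric
\[
P\,dx^2+2\beta\,dx\,dv+\gamma\,dv^2
\]
on the contact planes $du=v\,dx$, up to a constant. The area form of this metric is a constant multiple of $dx\wedge dv$, so the contact form $du-v\,dx$ is also multiplied by a constant. The transformation thus descends to a homothety of the $(x,v)$ plane, whose Gauss curvature is $P''/2\kappa$.

For (\ref{flat}) the metric is flat. In fact, dHD is the HD equation in the coordinates $x+\rho v$ and $(1+\epsilon)v-\alpha x$, which are complex if $\kappa<0$. By contrast, no equation with $P''\neq0$ is equivalent to dHD. If $\deg P\ge3$, the curvature is not constant and $\partial_x$ is the only Killing field up to a factor. A homothety then acts affinely on $v$ and rescales $P$. The four roots of $P$, modulo affine maps, are consequently invariants, and the family has two essential parameters.

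\section{qHD and qHZ as bi-Hamiltonian Systems:}

For the moment, let $P$ be an arbitrary function. Let ${\cal E}$ be the operator $\cD_0$ with $p_3,4p_4$ replaced by arbitrary constants $e_1,e_2$. Given $\xi$, introduce $\eta,\sigma,\theta$ and $\tilde\xi={\cal E}\xi_x$ by
\begin{equation}
\eta=\xi_y\;,\quad\sigma_y=k\eta\;,\quad\theta_y=v\eta\;,\quad
\tilde\xi=\kappa\eta_y-k\sigma+e_1v\xi+(e_1+e_2v)\theta\;.\label{R}
\end{equation}
With $W=e_1\xi+e_2\theta$ and $B_0=\half P''-2e_1v-e_2v^2$, we have
\begin{equation}
\tilde\eta\equiv\tilde\xi_y=\Lambda\eta-k_y\sigma-B_0\eta+sW\;.\label{teta}
\end{equation}

We test the Jacobi identity by prolongation \cite{olver}, taking $\half{\rm sgn}(x-x')$ as the kernel of $\partial^{-1}$ \cite{mano,clv}. Let $\vartheta=\xi_x$ be anticommuting and let $\Theta=\half\int dx\,\vartheta\,{\cal E}\vartheta$. Compatibility with $\cD_1$ means that $\delta\Theta=0$ for $\delta u=\xi$. The Jacobi identity means that $\delta\Theta=0$ for $\delta u=\tilde\xi$. In both cases $\delta\vartheta=0$. Since $\partial^{-1}$ is skew symmetric,
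\begin{align}
\delta\Theta&=\int dy\left(-\kappa\frac{\delta F}F\,\eta\eta_y-\delta k\,\eta\sigma+\delta v\,\eta W\right)\nonumber\\
&=\int dy\;\nu\left(FF_w\,\eta\tilde\eta+\chi\,\eta W-(\Lambda\eta)\sigma\right)\;.\label{dTheta}
\end{align}
The second line follows from (\ref{dF}), (\ref{var}) and an integration by parts, using $\Lambda(\eta\sigma)=(\Lambda\eta)\sigma+\kappa k\,\eta_y\eta$.

For $\nu=\eta$, the integrand is $-\kappa(\eta\eta_y\sigma)_y$, so the compatibility condition always holds. For $\nu=\tilde\eta$, it is
\[
\kappa B_0\,\eta\eta_{yy}\sigma-sW(\Lambda\eta)\sigma+\chi k_y\,W\eta\sigma+\kappa\chi\,W\eta_{yy}\eta\;.
\]
Compare this with the $y$ derivative of
\[
\kappa\left[B_0\,\eta\eta_y\sigma+W(s_y\eta-s\eta_y)\sigma+\chi\,W\eta_y\eta\right]\;.
\]
Using (\ref{id}) and $W_y=(e_1+e_2v)\eta$, we find that only one term is left,
\begin{equation}
\delta\Theta=-\kappa\int dy\,\left(\half P'''-3e_1-3e_2v\right)s\,\eta\eta_y\sigma\;.\label{obstruction}
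\end{equation}
This vanishes for a polynomial $P$ of degree at most four with $e_1=p_3$ and $e_2=4p_4$. Thus, $\cD_0$ is Hamiltonian and compatible with $\cD_1$.

We turn to the converse. In (\ref{general}), take the $S_i$ linearly independent and $(c_{ij})$ invertible. Put $S^i=\sum_jc_{ij}S_j$, $\sigma^i=\partial^{-1}(S^i\vartheta)$, $v_n=\partial^nv$ and $\vartheta_n=\partial^n\vartheta$. The expression
\begin{equation}
\delta\Theta=\int dx\Big(-F^{-3}\delta F\,\vartheta\vartheta_1+\sum_i\delta S_i\,\vartheta\sigma^i\Big)\label{gen}
\end{equation}
must vanish for $\delta v=\vartheta$ (compatibility) and for
\[
\delta v={\cal J}\vartheta+\sum_iS_{i,x}\sigma^i\;,\qquad{\cal J}=\partial F^{-1}\partial F^{-1}+\sum_iS_iS^i
\]
(Jacobi identity). In either case the integrand has the form $\sum Z_{ij}\vartheta\sigma^i\sigma^j+\sum Y_i\sigma^i+Z$, with $Z_{ij}=-Z_{ji}$ and $Y_i,Z$ local. Such an integral vanishes if and only if $Z_{ij}=0$, each $Y_i$ is the derivative of a local $X_i$, and $Z-\sum X_iS^i\vartheta$ is a total derivative. This is the usual reduction to canonical form \cite{clv}, and follows on taking test functions with separated supports. Recall also that $({\cal M}\vartheta)\vartheta$ is a total derivative only if the differential operator ${\cal M}$ is self-adjoint. In particular, (\ref{obstruction}) vanishes only when its coefficient does.

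Consider first the terms $Y_i$. Compatibility says that the Fr\'echet derivative $\ell_i$ of $S_i$ with respect to $v$ is self-adjoint. Hence $S_i$ is the variational derivative of a density of some minimal order $m_i$ in $v$, and
\[
\ell_i=g_i\partial^{2m_i}+m_ig_{i,x}\partial^{2m_i-1}+\cdots\;,
\]
with $g_i$ of order at most $m_i$. Call the number of derivatives acting on the $\vartheta$'s the degree of a monomial. In the Jacobi identity, $Y_i=(\ell_i{\cal J}\vartheta)\vartheta$ up to terms of degree at most $\max(1,2m_i-1)$. For $m_i\ge1$, self-adjointness at the next to leading order gives $g_i={\rm const}\cdot F^{-2m_i-1}$. Let $m=\max m_i$, with $m=0$ if there are no $S_i$, and let $r$ be the order of $F$ in $v$. If $m\ge1$, it follows that $r\le m$, and we can choose the basis so that $m_i<m$ for $i\ne1$.

Next, consider the local term. Put $E_n=\sum_{j=0}^{n-1}(-1)^j\vartheta_{2n-1-j}\vartheta_j$, so that $\partial E_n=\vartheta_{2n}\vartheta$. In the Jacobi identity, the leading contributions of $Z$ and of the $X_i$ are
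\begin{equation}
F^{-5}F_{v_r}\,\vartheta_{r+2}\vartheta_1\vartheta-g_1F^{-2}S^1\,E_{m+1}\vartheta\;,\label{top}
\end{equation}
of degrees $r+3$ and $2m+1$. The second is absent for $m=0$. For a total derivative, the antisymmetrized symbol of the part of top degree vanishes whenever the three momenta add up to zero. At the momenta $(1,-1,0)$, the symbols of $E_n\vartheta$ and $\vartheta_3\vartheta_2\vartheta$ are $2n-2$ and $2$. At $(3,-1,-2)$, the symbol of $\vartheta_n\vartheta_1\vartheta$ is $3^n-5(-1)^n+4(-2)^n$, which is nonzero for $n\ge4$.

This excludes $m\ge3$, where the second term of (\ref{top}) dominates, and also $m=0$ with $r\ge2$. For $m=2$, the local term of the compatibility condition begins with
\[
(F^{-3}F_{v_2}+g_1S^1)\,\vartheta_2\vartheta_1\vartheta\;,
\]
so this coefficient vanishes. The part of degree five in the Jacobi identity is then $-g_1F^{-2}S^1\vartheta_3\vartheta_2\vartheta$, which is not allowed. We conclude that $m\le1$ and $F=F(v,w)$.

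Define $k$ and $\chi=F-wF_w$ as before. Formula (\ref{dF}) holds for any such $F$, and turns the first term of (\ref{gen}) into $\int dy\,\nu(FF_w\eta\eta_{yy}-k\eta\eta_y)$. In the Jacobi identity, $\nu=\eta_{yy}+\sum_i(S_{i,y}\sigma^i+S_iS^i\eta)$, and the whole local term becomes $(F^{-5}k+g_1F^{-2}S^1)\vartheta_2\vartheta_1\vartheta$. Therefore,
\begin{equation}
k=-F^3g_1\,S^1\quad(m=1)\;,\qquad k=0\quad(m=0)\;.\label{kS}
\end{equation}
For $S_i=\phi(v)$, the condition on $Y_i$ says that $F_t=(\phi'F)_x$ when $v_t=\phi_x$. This is equivalent to
\begin{equation}
\phi''\chi=0\;.\label{phi}
\end{equation}

Suppose that $F_{ww}\ne0$. Then $k$ has order two, so $m=1$, and by (\ref{kS}) we may take $S_1=k$. Now $g_1=-F_{ww}$, so that $\kappa\equiv-F^3F_{ww}$ is a nonzero constant. Since $(F^2)_{www}=2F^{-2}(F^3F_{ww})_w=0$, the function $F$ has the form (\ref{F}) for some function $P$. Moreover $S^1=-k/\kappa$, and by (\ref{phi}) the other $S_i$ are affine in $v$. Hence $\kappa{\cal H}$ differs from ${\cal E}$ by a multiple of $\cD_1$. Finally, (\ref{obstruction}) forces $\deg P\le4$ and ${\cal E}=\cD_0$. This proves the converse.

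For completeness, let $F=a(v)+b(v)w$, so that $\chi=a$ and $k=a'$. If $m=0$, then (\ref{kS}) and (\ref{phi}) say that $a$ is constant, and that either $a=0$ or all the $S_i$ are affine in $v$. These conditions suffice, because $Z_{ij}=0$ and the compatibility condition holds identically.

If $m=1$, normalize $g_1=F^{-3}$. Then $S^1=-a'\ne0$, so that $a$ has degree one or two and the other $S_i$ are affine in $v$. Also, $S_1$ is the variational derivative of $\hat P/2a-w^2/(2a^2F)$ for some function $\hat P(v)$. Up to a total derivative, this density is the $\kappa$ derivative at $\kappa=0$ of the function $F$ defined by (\ref{F}) with $P=a^2+\kappa\hat P$ and $\beta=ab$. Modulo $\cD_1$, therefore, ${\cal H}$ is the limit of $\kappa^{-1}({\cal E}+a'(0)^2\cD_1)$, with $e_1,e_2$ affine in $\kappa$. Dividing (\ref{obstruction}) by $\kappa^2$ shows that this limit is Hamiltonian exactly when $\deg\hat P\le4$ and ${\cal E}=\cD_0$. These operators are thus degenerations of (\ref{pair}), and the classification is complete.

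We now return to (\ref{pair}) and put $\cR=\cD_0\cD_1^{-1}$. From here on, a relation $\cR\xi=\tilde\xi$ means that (\ref{R}) holds with some choice of the primitives $\sigma,\theta$. We have $B_0=p_2+p_3v+2p_4v^2$. For $\xi=k$, take $\sigma=\half k^2$ and $\theta=vk-\chi$. Then (\ref{var}) shows that $\cR k$ is the derivative with respect to $v$ of
\[
H_{-2}=\int dx\,F\left(\half k^2-B_0\right)\;.
\]
For qHZ in case (ii), take $\theta=G$. Then (\ref{key}) gives $\cR u_t=Cu_x$, where $C=p_2c+4p_4K-\epsilon c'$ is constant by (\ref{ode}). With $H_1=-\half C\int dx\,u_x^2$, we obtain
\begin{equation}
\cD_0\frac{\delta H_{-1}}{\delta u}=\cD_1\frac{\delta H_{-2}}{\delta u}\;,\qquad
\cD_0\frac{\delta H_2}{\delta u}=\cD_1\frac{\delta H_1}{\delta u}\;.\label{biham}
\end{equation}
Thus, both equations are bi-Hamiltonian with respect to the same pair. In terms of $\cD_2=\kappa\cD_1\cD_0^{-1}\cD_1$, they read $\kappa u_t=\cD_2\,\delta H_{-2}/\delta u$ and $\kappa u_t=\cD_2\,\delta H_1/\delta u$, which is the form used in \cite{bdp}.

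In case (i), put $\mu_0=-P_+'(0)P_-'(0)$. Differentiating $\tilde\xi$ with the help of (\ref{key}) gives
\[
\tilde\eta=\frac{\epsilon\omega f_{vq}-\half P'f_v+(2p_3v+4p_4v^2)f}{\chi_+}+s\,(\epsilon f_{vv}+cB_0+W)\;.
\]
Since $P_+'P_-'=2p_3v+4p_4v^2-\mu_0$, the numerator is $\mu_0f$. Hence
\begin{equation}
\tilde\eta=\mu_0\eta+Cs\;,\label{eigen}
\end{equation}
where $C=\epsilon f_{vv}+c(B_0+\mu_0)+W$. Using $B_0+\mu_0=\half(P_+''P_-+P_+P_-'')$, we find
\[
\chi_+C_y=\epsilon\omega f_{vvq}-(B_0+\mu_0)f_v+B_0'f=0\;.
\]
These flows are therefore eigenflows of $\cR$ modulo translations. Case (ii) also satisfies (\ref{eigen}), with $\mu_0=0$.

\section{The Lax Description:}

Write $(X_0,X_+,X_-)$ for the matrix $\left(\begin{smallmatrix}X_0&X_+\\X_-&-X_0\end{smallmatrix}\right)$. For a spectral parameter $\mu$, choose $l_\pm=a_\pm+b_\pm v$ with constant coefficients such that
\[
l_+l_-=4p_4v^2+2p_3v-\mu\;.
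\]
We consider the following reduction of the AKNS problem \cite{akns},
\begin{equation}
\Psi_x=FU\Psi\;,\qquad2\epsilon\,U=(k,-l_+,l_-)\;.\label{spectral}
\end{equation}
The covariant derivative $\nabla X=X_y+[X,U]$ is given by
\[
\epsilon\nabla X=\epsilon X_y+\left(\half(l_-X_++l_+X_-),\;-kX_+-l_+X_0,\;kX_--l_-X_0\right)\;.
\]
Define $\varpi=\half(a_+b_--a_-b_+)$ and
\[
A=\half p_1-\mu v+\half p_3v^2\;,\qquad B=B_0+\mu\;,\qquad Q_\pm=b_\pm A-a_\pm B\;.
\]
These polynomials obey
\begin{gather*}
A+vB=\half P'\;,\qquad B=\half P''-l_+l_-\;,\qquad Q_\pm'=\mp\varpi l_\pm\;,\\
b_\pm l_\mp=B'\mp\varpi\;,\qquad a_\pm l_\mp=A'\pm\varpi v\;,\qquad
l_\mp Q_\pm=AB'-A'B\mp\half\varpi P'\;.
\end{gather*}
Together with (\ref{id}) and (\ref{chi}), they show by substitution that the matrices
\begin{align*}
\Phi_\xi&=(B,\,-b_+\chi_+,\,b_-\chi_-)\;,&\Phi_\eta&=\epsilon^{-1}(\varpi\chi,\,Q_+,\,Q_-)\;,\\
\Phi_\theta&=(-A,\,a_+\chi_+,\,-a_-\chi_-)\;,&\Phi_\sigma&=(\epsilon\varpi s,\,-Q_+,\,Q_-)
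\end{align*}
satisfy
\begin{equation}
\nabla\Phi_\xi=\Phi_\eta\;,\quad\nabla\Phi_\sigma=k\Phi_\eta\;,\quad\nabla\Phi_\theta=v\Phi_\eta\;,\quad
\kappa\nabla\Phi_\eta=k\Phi_\sigma-A'\Phi_\xi-B'\Phi_\theta\;.\label{Phi}
\end{equation}
This is the system (\ref{R}) with $\tilde\xi=\mu\xi$, and with $\nabla$ in place of $D$.

The rest follows from two identities. First, (\ref{dF}) and (\ref{var}) give, for any variation,
\begin{equation}
2\epsilon\,\delta(FU)=F\left(\nabla\Gamma+\nu\,\Phi_\xi\right)\;,\qquad
\Gamma=2\epsilon\tau U+(\kappa\nu_y,\,\epsilon l_+\nu,\,\epsilon l_-\nu)\;.\label{first}
\end{equation}
Second, (\ref{R}) and (\ref{Phi}) give, for any $\xi$,
\begin{gather}
\nabla N[\xi]=(\tilde\eta-\mu\eta)\,\Phi_\xi\;,\label{second}\\
N[\xi]\equiv\sigma\Phi_\sigma-\kappa\eta\Phi_\eta-p_3(\xi\Phi_\theta+\theta\Phi_\xi)-4p_4\theta\Phi_\theta+\tilde\xi\Phi_\xi\;.\nonumber
\end{gather}
By (\ref{first}), a flow $u_t=\xi$ for which $\eta\Phi_\xi=\nabla M$ has the zero curvature representation
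\begin{equation}
(FU)_t=V_x+[V,FU]\;,\qquad2\epsilon V=M+\Gamma\big|_{\nu=\eta}\;.\label{zc}
\end{equation}

To construct the charges, put $\mu=z^2$, $a_\pm=\mp z$ and $b_\pm=(4p_4+p_3^2/z^2)^{1/2}\pm p_3/z$. The $b_\pm$ are power series in $1/z$. The Riccati equation
\[
2\epsilon\,r_y=l_--2kr+l_+r^2
\]
has two formal solutions $r_\pm=\pm1+O(1/z)$. Their coefficients are determined algebraically, and are therefore local. Let
\[
T=\begin{pmatrix}1&1\\r_+&r_-\end{pmatrix}\;,\qquad\Pi=T\begin{pmatrix}1&0\\0&0\end{pmatrix}T^{-1}\;,\qquad
{\cal I}(z)=\int dx\,F(k-l_+r_+)\;.
\]
The gauge transformation $T$ diagonalizes (\ref{spectral}). Hence $\nabla\Pi=0$ and
\[
\delta{\cal I}=2\epsilon\int dx\,\tr\left(\Pi\,\delta(FU)\right)\;.
\]
Since $\tr(\Pi\nabla X)=(\tr\Pi X)_y$, (\ref{first}) gives $\delta{\cal I}/\delta v=\tr(\Pi\Phi_\xi)$. Taking the trace of (\ref{Phi}) with $\Pi$ shows that this is an eigenfunction of $\cR$ with eigenvalue $z^2$, with local $\sigma$ and $\theta$.

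Let $H_{-n}$ be the coefficient of $z^{3-2n}$ in ${\cal I}$, and put $\xi_n=\delta H_{-n}/\delta v$. As ${\cal I}=z\int dx\,F+O(1)$, we have $\xi_0=0$, $\xi_1=k$ and $\cR\xi_n=\xi_{n+1}$. This $H_{-2}$ agrees with the one in section 3 up to $H_{-1}$, $\int dx\,v$ and $\int dx\,v^2$. We obtain the hierarchy
\begin{equation}
u_{t_n}=-\xi_n=\cD_1\frac{\delta H_{-n}}{\delta u}=\cD_0\frac{\delta H_{-n+1}}{\delta u}\;,\qquad n=1,2,\dots\;.\label{hier}
\end{equation}
The leading term of $\xi_n$ is $\kappa^{n-1}D^{2n-2}k$, so the charges are independent.

By (\ref{second}), the flow $u_t=\xi_n$ and the qHZ flows satisfy (\ref{zc}) with, respectively,
\[
M=\sum_{j=0}^{n-1}\mu^{n-1-j}N[\xi_j]\;,\qquad M=\frac{N[u_t]-C(v\Phi_\xi-\Phi_\theta)}{\mu_0-\mu}\;.
\]
For the second we used (\ref{eigen}) and $s\Phi_\xi=\nabla(v\Phi_\xi-\Phi_\theta)$. In case (ii), $V$ is local in $u$. It follows from (\ref{zc}) that the density of ${\cal I}$ obeys a conservation law under each of these flows. In particular, the $H_{-n}$ are in involution with respect to $\cD_1$, and hence, by (\ref{hier}), with respect to $\cD_0$. Thus, qHD and qHZ share one spectral problem and one infinite set of charges.

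We now specialize to (\ref{flat}) and take up the two questions of \cite{bdp}. The second Hamiltonian operator of that paper is $\partial^{-1}{\cal N}\partial^{-1}$, where
\[
{\cal N}=\half\left(F_-\partial^{-1}F_++F_+\partial^{-1}F_-\right)=\half F\left[(D+\varphi)^{-1}+(D-\varphi)^{-1}\right]\;,
\]
with $\varphi=k/\epsilon=(\ln\chi_+)_y$. Since $\cD_0F=\kappa(D-\varphi)D^{-1}(D+\varphi)$, we have $\cD_0{\cal N}=\kappa$. Their operator is therefore our $\cD_2$, and the inverse of their recursion operator $R=\partial^{-1}{\cal N}$ is
\begin{equation}
L=\frac1\kappa\,\cR=\frac1F\partial\frac1F\partial-\frac1\kappa\,k\,\partial^{-1}k\,\partial\;.\label{L}
\end{equation}
We will show that, for all $\alpha,\lambda$ with $\kappa\neq0$, the flows (\ref{hier}) have the non-standard Lax representation
\begin{equation}
\frac{\partial L}{\partial t_n}=\kappa^n\left[L,\big(L^{n+1/2}\big)_{\ge2}\right]\;.\label{ns}
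\end{equation}
For $\kappa=4$, (\ref{L}) is the operator found in \cite{bdp}.

Let a star denote the Fr\'echet derivative with respect to $u$. Then $F_*=F_w\partial^2$, and $F_w^2=\kappa/F^2-\lambda$ gives
\[
\Omega\equiv\partial\cD_0\partial=F_*^\dagger\partial^{-1}F_*+\lambda\partial^3\;.
\]
Along $u_t=\xi\equiv\xi_n$, we have $F_t=J_x$ with $J=\tau+\sigma$ local. Hence $(F_*)_t+F_*\xi_*=\partial J_*$, and so
\[
\Omega_t+\Omega\xi_*+\xi_*^\dagger\Omega=Y_*-Y_*^\dagger\;,\qquad Y=F_*^\dagger J+\lambda\xi_{xxx}=\partial\xi_{n+1}\;.
\]
The right hand side vanishes because $Y$ is a variational derivative. For the same reason, $\partial\xi_*=-\xi_*^\dagger\partial$. It follows that $L_t=[\xi_*,L]$.

We identify $\xi_*$ by the formal symmetry argument \cite{mss}. Give $\partial$ weight one and $w$ weight zero. Here $b_\pm=0$, and the Riccati equation shows that $\xi_n$ has weight $2n-1$ and depends only on $w$ and its derivatives. In particular, $\xi_*=(\xi_*)_{\ge2}$. The operator $E=\xi_*-\kappa^nL^{n+1/2}$ has weight $2n+1$ and order at most $2n$, while $[E,L]=L_t$ has order at most two. If $E$ had order $j\ge2$, its leading coefficient would be a constant times $F^{-j}$. This is impossible, since that coefficient has positive weight. Hence $\xi_*=\kappa^n(L^{n+1/2})_{\ge2}$, which proves (\ref{ns}).

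For the charges of positive order, let $u$ have period one. We use the Floquet discriminant, as has been done for the Camassa-Holm equation \cite{cm}. The gauge transformation ${\rm diag}(\chi_+^{1/2},\chi_+^{-1/2})$ turns (\ref{spectral}) into
\begin{equation}
\Psi_x=\zeta\,(0,F_-,F_+)\,\Psi\;,\qquad\zeta=z/2\epsilon\;.\label{string}
\end{equation}
The trace of its monodromy is $\Delta=2+\sum_{n\ge1}\zeta^{2n}I_n$, where
\begin{equation}
I_n=\int_{0<x_1<\dots<x_{2n}<1}\!\!\!d^{2n}x\left[\prod_{j=1}^nF_+(x_{2j-1})F_-(x_{2j})+\prod_{j=1}^nF_-(x_{2j-1})F_+(x_{2j})\right]\;.\label{In}
\end{equation}
By (\ref{zc}), the $I_n$ are conserved under dHD and dHZ. They are polynomial in $u,\alpha,\lambda$, as is the dHZ equation, so for dHZ the restriction $F\neq0$ may be dropped.

Let $(M_0,M_+,M_-)$ be the traceless part of the monodromy based at $x$. Then
\[
M_{0,x}=\zeta(F_-M_--F_+M_+)\;,\qquad M_{\pm,x}=\mp2\zeta F_\mp M_0\;.
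\]
Consequently, $M_{0,x}=4\zeta^2{\cal N}M_0$ and
\[
\frac{\delta\Delta}{\delta v}=-\zeta\big(\rho M_-+(1+\epsilon)M_+\big)_x=4\epsilon\zeta^2M_0\;.
\]
This gives $\delta I_{n+1}/\delta v=4R\,\delta I_n/\delta v$, with suitable periodic primitives. The functionals $4^{-n}I_n$ therefore solve the recursion of \cite{bdp} in the positive direction.

The first few are obtained by writing $(0,F_-,F_+)={\sf M}+w{\sf N}$ with constant matrices, which obey ${\sf M}^2=-\alpha$, ${\sf N}^2=-\lambda$ and ${\sf MN}+{\sf NM}=2$. Gauging (\ref{string}) by $e^{\zeta v{\sf N}}e^{\zeta^2u[{\sf M},{\sf N}]}$ and expanding, we find for $\int dx\,u=0$ that $I_1=-\alpha$ and
\[
I_2=\frac{\alpha^2}{12}-4\kappa\int dx\,u_x^2\;,\qquad
I_3=-32\kappa H_2+4\kappa\lambda\left(\int dx\,u_x^2\right)^2+\frac23\alpha\kappa\int dx\,u_x^2-\frac{\alpha^3}{360}\;.
\]
The series thus begins with the two positive charges known in \cite{bdp}.

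\section{Conclusion:}

We have extended the bi-Hamiltonian structure, the common hierarchy and the Lax pairs of the deformed HD and HZ equations to an arbitrary quartic polynomial. The qHD family has two parameters which no contact transformation removes, whereas dHD has none. It accounts for every operator (\ref{general}) that is Hamiltonian and compatible with $\partial^{-1}$, apart from the degenerate cases found in section 3. For the original two-parameter family, (\ref{ns}) and (\ref{In}) answer the two questions left open in \cite{bdp}. Our classification does not cover coefficients that depend explicitly on $u$ or $x$. For a quartic that is not even, we have obtained the HZ partners as nonlocal systems with Lax pairs, and a local Lagrangian description of them remains to be found.

\end{document}
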